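\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\od}{\mathrm{od}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\adj}{adj}

\title{The Hohenberg--Kohn theorem for the Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

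\begin{document}

\begin{abstract}
We prove the zero-temperature Hohenberg--Kohn theorem for the Hubbard model on rectangles of the square and triangular lattices and on connected pieces of the honeycomb lattice, at every filling and for every non-zero interaction. The ground state density determines the potential up to a constant if and only if no ground state has an exactly empty or exactly full site. Without interaction this is false. On an arbitrary connected graph, we show that the characteristic polynomial of each spin sector is irreducible. For almost every potential, the spectrum is therefore simple up to spin, the eigenvectors have no zero amplitudes except those imposed by spin, and the Hohenberg--Kohn theorem holds.
\end{abstract}

\maketitle

Density functional theory on lattices is used both to compute properties of strongly correlated electrons and to test the theory on models where the exact functional is accessible \cite{SGN,CC}. Its main example is the Hubbard model in a site-dependent potential.

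The theory rests on the assertion of Hohenberg and Kohn \cite{HK} that the ground state density determines the potential up to a constant. A variational argument shows that two potentials with the same density have a common ground state, which is then an eigenvector of their difference. In the continuum, ruling this out is a question of unique continuation \cite{Lieb83}. On a lattice, eigenvectors may vanish on many configurations. Chayes, Chayes and Ruskai \cite{CCR} proved in 1985 that every lattice density which is positive and strictly below the Pauli bound comes from a potential. They left the uniqueness of this potential, for fermions at zero temperature, as an open problem.

Coe, D'Amico and Fran\c{c}a \cite{CDF} obtained uniqueness under the assumption that suitable amplitudes of the ground state do not vanish. Penz and van Leeuwen \cite{PvL} then showed that the theorem is false on general graphs, already for two free spinless fermions on a square, with no site empty or full. They proved it for almost every density, and for every density in the cases of one particle with unfrustrated hopping and of spinless fermions on a chain. For the attractive Hubbard model with an even number of electrons, uniqueness follows from Lieb's positivity theorem \cite{Lieb89}.

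An argument for uniqueness at generic parameters was proposed in \cite{Xu}. Recently, Marques, D'Amico and Pittalis \cite{MDP} proved it for almost every potential, with hopping amplitudes of a common sign, when the fermions are spinless or the potential may depend on the spin. The usual Hubbard model, with a spin-independent potential, is not of this type. There they obtain the absence of zero amplitudes, and uniqueness, for one electron of each spin. As far as we know, nothing was proved for a given potential in the repulsive model in two dimensions at general filling.

We give two results. The first one concerns \emph{every} potential. On the standard planar lattices with open boundary conditions, and on any connected graph for almost every hopping matrix, uniqueness fails only for the obvious reason that some site is exactly empty or exactly full. The counterexamples of the kind found in \cite{PvL} are thus destroyed by any on-site interaction, however weak. The second result concerns \emph{almost every} potential. It holds on every connected graph, at every filling, and allows long-range interactions and magnetic phases. It gives the absence of zero amplitudes, and hence uniqueness, in the case left open in \cite{MDP}.

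Two questions are not settled here. Our first result does not cover the cubic lattice or periodic boundary conditions when the hopping is exactly uniform. We also do not know whether an empty or full site can really occur in the repulsive model with unfrustrated hopping, apart from the empty and the filled lattice.

\section{Main results}

\subsection{Ground states that are eigenvectors of a potential}
Let $\Lambda$ be a set of $L\geq2$ sites and let $t=(t_{xy})$ be a real symmetric matrix with zero diagonal. We call $\{x,y\}$ an edge when $t_{xy}\neq0$, and we always assume that the resulting graph is connected. On the fermionic Fock space over $\C^\Lambda\otimes\C^2$ we write $n_{x\sigma}=c^*_{x\sigma}c_{x\sigma}$, $n_x=n_{x\up}+n_{x\dn}$, and $\hat u=\sum_x u_xn_x$ for $u\in\R^\Lambda$. The Hubbard Hamiltonian with potential $v\in\R^\Lambda$ is
\begin{equation}\label{ham}
H(v)=\sum_{x,y,\sigma}t_{xy}\,c^*_{x\sigma}c_{y\sigma}+\sum_x U_x\,n_{x\up}n_{x\dn}+\hat v .
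\end{equation}
Unless stated otherwise, ground states are taken in the space $\cH_N$ of $N$ electrons, with no restriction on the spin.

We need two assumptions. For a partition $\Lambda=A\sqcup B$, the \emph{cut matrix} is $M=(t_{xy})_{x\in A,\,y\in B}$.
\begin{itemize}
\item[(U)] The numbers $U_x$ are all positive or all negative.
\item[(C)] For every partition of $\Lambda$ into two non-empty connected sets $A$ and $B$, there is a site $x\in A$ with $\delta_x\in\Ran M$, or a site $x\in B$ with $\delta_x\in\Ran M^T$.
\end{itemize}
The following statement takes the place of unique continuation.

\begin{theorem}[Existence of a frozen site]\label{frozen}
Assume \textup{(U)} and \textup{(C)}, and let $u\in\R^\Lambda$ be non-constant. There is a site $x$, depending only on $t$ and $u$, such that for all $v$, $N$ and $c\in\R$ the space
\[
\cG=\{\Psi\in\cH_N \text{ in the lowest eigenspace of } H(v)\ :\ \hat u\Psi=c\Psi\}
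\]
is spanned by vectors satisfying $n_x\Psi=0$ or $n_x\Psi=2\Psi$.
\end{theorem}

The proof has two ingredients. If such a ground state exists, the lattice splits into parts whose spins can be rotated independently at no cost in energy. This forces the orbitals that meet a cut to be sums of exactly empty and exactly full orbitals. Next, the interaction prevents an empty orbital from overlapping a full one. That an interaction restricts the possible empty orbitals of an eigenstate is known in the continuum from Friesecke's work \cite{Fri}.

\subsection{Application to planar lattices}
Condition (C) holds for a given partition as soon as some site $y$ has exactly one neighbour $x$ on the other side, since $\delta_x$ is then proportional to a row or a column of $M$. In the plane, such a site exists for topological reasons.

\begin{proposition}[Lattices satisfying the cut condition]\label{cut}
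Condition \textup{(C)} holds, for arbitrary non-zero real hopping amplitudes on the edges, when the graph is
\begin{itemize}
\item[(a)] a rectangle $\{1,\dots,m\}\times\{1,\dots,n\}$ with the nearest neighbour edges and any set of the diagonals $\{x,x+e_1+e_2\}$, which includes the square and triangular lattices;
\item[(b)] a finite connected subgraph of the honeycomb lattice;
\item[(c)] a tree.
\end{itemize}
On any connected graph, \textup{(C)} holds for all hopping amplitudes outside the zero set of a non-zero polynomial.
\end{proposition}

\subsection{Hohenberg--Kohn theorem}
The density of a state $\Gamma$ is $\rho_\Gamma(x)=\tr(\Gamma n_x)\in[0,2]$. In the next statement ground states may be pure or mixed, and degeneracy is allowed.

\begin{theorem}[Hohenberg--Kohn]\label{hk}
Assume \textup{(U)} and \textup{(C)}. For every $N$ and every $v\in\R^\Lambda$, the following are equivalent.
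\begin{itemize}
\item[(i)] If a ground state of $H(v')$ has the same density as a ground state of $H(v)$, then $v'-v$ is constant.
\item[(ii)] Every ground state of $H(v)$ has a density with $0<\rho(x)<2$ for all $x$.
\end{itemize}
\end{theorem}

When the ground level is a single spin multiplet there is only one ground state density, and (ii) says that it is an interior point of $[0,2]^\Lambda$. The variational step in the proof is the one of \cite{HK}, as written for graphs in \cite[Theorem 7]{PvL}.

\begin{proof}
Assume (ii). Let $\Gamma$ and $\Gamma'$ be ground states of $H(v)$ and $H(v')$, with energies $E$ and $E'$ and the same density $\rho$. Put $u=v'-v$. Using each state as a trial state for the other Hamiltonian gives $E'\leq E+u\cdot\rho$ and $E\leq E'-u\cdot\rho$. Both are therefore equalities, and $\Gamma$ is also a ground state of $H(v')$. Every $\Psi\in\Ran\Gamma$ then satisfies
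\begin{equation}\label{common}
H(v)\Psi=E\Psi,\qquad \hat u\Psi=(E'-E)\Psi .
\end{equation}
If $u$ were not constant, Theorem \ref{frozen} would produce a ground state of $H(v)$ with $\rho(x)\in\{0,2\}$, contrary to (ii).

Conversely, a ground state with $\rho(x)=0$ is also a ground state of $H(v+\delta_x)$, and one with $\rho(x)=2$ is also a ground state of $H(v-\delta_x)$. In both cases (i) fails.
\end{proof}

Neither assumption can be removed, as the following two examples show.

\smallskip
\emph{No interaction.} Take $U=0$ on a rectangle of the square lattice with $m,n\geq2$ and hopping $-1$, and let $v_x=a(x_1)+b(x_2)$. The one-particle operator is $h_a\otimes1+1\otimes h_b$. Choose $a$ so that the gap above the lowest eigenvalue of $h_a$ exceeds $5$, and let $\varphi>0$ be the normalized lowest eigenvector. If $\max|b|\leq1/2$, the spectrum of $h_b$ has width less than $5$. For $N=2n$, the unique ground state then fills $\varphi\otimes\C^n$ with both spins. Its density $2\varphi(x_1)^2\in(0,2)$ does not depend on $b$. This is a version with spin of the square in \cite{PvL}.

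\smallskip
\emph{No cut condition.} Take four sites with $t_{12}=t_{34}=2$, the four other amplitudes equal to $1$, $U>0$ and $N=2$. The lowest eigenspace of $t$ is spanned by $\delta_1-\delta_2$ and $\delta_3-\delta_4$. The ground states of $H(0)$ are those with one electron in each of these two orbitals. They have density $1/2$ and satisfy $(n_1+n_2)\Psi=\Psi$. Hence they remain ground states for $v=s(\delta_1+\delta_2)$ with $|s|$ small.

\smallskip
In the grand-canonical setting of \cite{PPLB}, we obtain a complete description of the density-to-potential map. For $\rho\in[0,2]^\Lambda$, let $F(\rho)$ be the minimum of $\tr(H(0)\Gamma)$ over all states $\Gamma$ on the Fock space with $\rho_\Gamma=\rho$.

\begin{corollary}[Every interior density has a unique potential]\label{gc}
Assume \textup{(U)} and \textup{(C)}. Every $\rho\in(0,2)^\Lambda$ is the density of a pure or mixed ground state of some $H(v)$ on the whole Fock space. The potential $v$ is unique up to a constant, and it is unique if $\sum_x\rho(x)\notin\Z$. In particular, $F$ is $C^1$ on $(0,2)^\Lambda$ away from the hyperplanes of integer particle number.
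\end{corollary}

The existence part is the convexity argument of \cite{CCR,Lieb83}. The new part is uniqueness.

\subsection{Almost every potential on an arbitrary graph}\label{secgen}
We now drop (U) and (C), allow $t$ to be complex Hermitian with zero diagonal, and add to \eqref{ham} a real interaction $\sum_{\{x,y\}}w_{xy}n_xn_y$ between distinct sites, of any range. We assume that
\begin{equation}\label{kappa}
\kappa_{xy}:=U_x+U_y-2w_{xy}\quad\text{is non-zero and has the same sign on all edges.}
\end{equation}
This covers the Hubbard model with $U\neq0$, and a discretized Coulomb repulsion whose on-site value exceeds its values on the edges.

Let $S^z,S^\pm$ be the total spin operators and
\[
\cH_{N,S}=\{\Psi\in\cH_N:\ S^z\Psi=S\Psi,\ S^+\Psi=0\}.
\]
This space contains one line from each multiplet of spin $S$. It is invariant under $H(v)$ and under every $n_x$. We set
\[
P_{N,S}(\lambda,v)=\det\big(\lambda-H(v)\big)\big|_{\cH_{N,S}},
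\]
with the convention $P_{N,S}=1$ if $\cH_{N,S}=\{0\}$.

\begin{theorem}[Irreducibility]\label{irr}
On any connected graph, under \eqref{kappa}, the polynomial $P_{N,S}$ is irreducible in $\C[\lambda,(v_x)_{x\in\Lambda}]$ whenever $\cH_{N,S}\neq\{0\}$.
\end{theorem}

The interaction is again needed. Without it, $\lambda-\sum_xv_x$ divides $P_{L,S}$ for every allowed $S$. Our proof recovers the factors of a polynomial from their asymptotics, a method familiar for Bloch and Fermi varieties, see for instance \cite{FLM}.

\begin{corollary}[Generic unique continuation and Hohenberg--Kohn theorem]\label{gen}
Under the assumptions of Theorem \ref{irr}, the following holds for all $v\in\R^\Lambda$ outside the zero set of a non-zero polynomial.
\begin{itemize}
\item[(a)] For each $N$, every eigenspace of $H(v)$ in $\cH_N$ is a single spin multiplet.
\item[(b)] An eigenvector in $\cH_N$ with total spin $S$ and with $S^z=S_0$ has a non-zero coefficient on every occupation number basis vector of $\cH_N$ that has $S^z=S_0$ and at least $2S$ singly occupied sites.
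\item[(c)] For $0<N<2L$, both properties \textup{(i)} and \textup{(ii)} of Theorem \ref{hk} hold.
\end{itemize}
\end{corollary}

All the coefficients not listed in (b) vanish because of the spin. For one particle, (a) and (b) are known, see for instance \cite{LG}. For spinless fermions with hopping of a common sign they are in \cite{MDP}, where the proof uses Krylov determinants.

The remaining sections contain the proofs, in the order of the statements.

\section{Proof of Theorem \ref{frozen}}\label{secfrozen}

Let $\Lambda_1,\dots,\Lambda_k$ be the connected components of the level sets of $u$. We call them \emph{pieces}, and $k\geq2$. Contracting each piece to a point leaves a connected graph. A leaf of one of its spanning trees gives a piece $A$ whose complement $B$ is connected. We choose the site $x$ given by (C) for this partition. It depends only on $t$ and $u$. Exchanging the names of $A$ and $B$ if needed, we have
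\begin{equation}\label{range}
x\in A,\qquad \delta_x\in\Ran M .
\end{equation}
From now on we only use \eqref{range} and the fact that $A$ and $B$ are unions of pieces. We write $H=H(v)$, and $E$ for its lowest eigenvalue in $\cH_N$.

\subsection*{Step 1. The space $\cG$ is a sum of tensor products.}
Let $H_i$ be the Hamiltonian \eqref{ham} on $\Lambda_i$ alone and $H^0=\sum_iH_i$. Let $E_i(N_i)$ and $\cG_i(N_i)$ be the lowest eigenvalue and eigenspace of $H_i$ with $N_i$ electrons. We identify the Fock space of $\Lambda$ with the tensor product of those of the pieces.

Put $\cK=\{\Psi\in\cH_N:\hat u\Psi=c\Psi\}$. The ends of an edge joining two different pieces carry different values of $u$. Hopping along such an edge therefore changes the eigenvalue of $\hat u$, and
\[
\langle\Psi,H\Psi\rangle=\langle\Psi,H^0\Psi\rangle\qquad\text{for }\Psi\in\cK .
\]
The operator $H^0$ preserves $\cK$. It follows that $H^0\geq E$ on $\cK$ and that $\cG=\cK\cap\ker(H^0-E)$.

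The space $\cK$ is a direct sum of sectors with fixed numbers $\bN=(N_1,\dots,N_k)$ of electrons in the pieces. In each sector the lowest eigenvalue of $H^0$ is $\sum_iE_i(N_i)$. Hence
\[
\cG=\bigoplus_{\bN}\cG_\bN,\qquad \cG_\bN=\cG_1(N_1)\otimes\dots\otimes\cG_k(N_k),
\]
where the sum runs over the sectors of $\cK$ with $\sum_iE_i(N_i)=E$. We fix one such $\bN$. It suffices to show that $n_x$ equals $0$ or $2$ on the whole of $\cG_\bN$.

\subsection*{Step 2. Orbitals meeting the cut are sums of empty and full orbitals.}
The normalized projection onto $\cG_\bN$ is a product state $\Gamma_A\otimes\Gamma_B$. Each factor has a fixed particle number. Each is invariant under spin rotations and is real in the occupation number basis, because the $H_i$ have these properties. Therefore
\[
\tr\big(\Gamma_A\,c^*_{y'\sigma'}c_{y\sigma}\big)=\delta_{\sigma\sigma'}\,\gamma_A(y,y'),\qquad y,y'\in A,
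\]
where $\gamma_A$ is a real symmetric matrix with $0\leq\gamma_A\leq1$. We define $\gamma_B$ in the same way.

The hopping across the cut is $T+T^*$, with
\[
T=\sum_\sigma\sum_{a\in A,\,b\in B}M_{ab}\,c^*_{a\sigma}c_{b\sigma}.
\]
The operator $T$ raises the number of electrons in $A$ by one, $T^*$ lowers it, and the rest of $H$ preserves it. Every $\Psi\in\cG_\bN$ is an eigenvector of $H$ with a definite number of electrons in $A$. Thus $T\Psi=T^*\Psi=0$. Since the state is a product,
\begin{align*}
0=\tr\big((\Gamma_A\otimes\Gamma_B)\,T^*T\big)
&=2\tr\big(M^T(1-\gamma_A)M\gamma_B\big)\\
&=2\big\|(1-\gamma_A)^{1/2}M\gamma_B^{1/2}\big\|_{\mathrm{HS}}^2 .
\end{align*}
So $(1-\gamma_A)M\gamma_B=0$. The same computation with $TT^*$ gives $\gamma_AM(1-\gamma_B)=0$. Combining the two, we find
\begin{equation}\label{intertwine}
\gamma_AM=M\gamma_B,\qquad \gamma_A(1-\gamma_A)M=0 .
\end{equation}

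\subsection*{Step 3. Empty and full orbitals have disjoint supports.}
For $f\in\R^\Lambda$ we write $c_\sigma(f)=\sum_yf(y)c_{y\sigma}$.

\begin{lemma}\label{overlap}
Let $\Psi\neq0$ be an eigenvector of $H$, and let $f,g\in\R^\Lambda$ satisfy $c_\sigma(f)\Psi=0$ and $c^*_\sigma(g)\Psi=0$ for both values of $\sigma$. Then
\[
\sum_yU_y\,f(y)^2g(y)^2=0 .
\]
\end{lemma}

\begin{proof}
The operators that annihilate $\Psi$ are stable under commutators, under anticommutators, and under $X\mapsto[X,H]$. With $h=t+\operatorname{diag}(v)$, the following operators therefore annihilate $\Psi$:
\begin{align*}
X_1&=[c_\up(f),H]=c_\up(hf)+\sum_yU_yf(y)\,c_{y\up}n_{y\dn},\\
X_2&=\{c_\dn(f),X_1\}=\sum_yU_yf(y)^2\,c_{y\dn}c_{y\up},\\
X_3&=[c^*_\dn(g),X_2]=\sum_yU_yf(y)^2g(y)\,c_{y\up},\\
X_4&=\{c^*_\up(g),X_3\}=\sum_yU_yf(y)^2g(y)^2 .
\end{align*}
The last one is a number, so it vanishes.
\end{proof}

\subsection*{Step 4. The site $x$ is empty or full.}
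By \eqref{range} and \eqref{intertwine}, we have $\gamma_A(1-\gamma_A)\delta_x=0$. The real vectors $g=\gamma_A\delta_x$ and $f=\delta_x-g$, extended by zero to $B$, thus satisfy $\gamma_Af=0$ and $(1-\gamma_A)g=0$. By the definition of $\gamma_A$, the operators $c_\sigma(f)$ and $c^*_\sigma(g)$ vanish on $\cG_\bN$.

Lemma \ref{overlap} and (U) give $f(x)g(x)=0$, that is,
\[
\gamma_A(x,x)\big(1-\gamma_A(x,x)\big)=0 .
\]
The mean of $n_x$ in the state $\Gamma_A\otimes\Gamma_B$ is then $0$ or $2$. Since $0\leq n_x\leq2$, the operator $n_x$ takes this value on all of $\cG_\bN$. \qed

\begin{remark}
On a tree, property (ii) of Theorem \ref{hk} always holds for $0<N<2L$. Indeed, suppose that a ground state $\Psi$ satisfies $n_x\Psi=0$, and let $y$ be a neighbour of $x$. Apply Steps 1 and 2 with $u=\delta_x$, $c=0$, and $A$ the component of $\Lambda\setminus\{x\}$ containing $y$. Then $M\delta_x=t_{yx}\delta_y$ and $\gamma_B\delta_x=0$, so \eqref{intertwine} gives $\gamma_A\delta_y=0$ in every sector. Hence $n_y\Psi=0$, and by connectedness $N=0$. In the same way a full site forces $N=2L$.
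\end{remark}

\section{Proof of Proposition \ref{cut}}

Let $\Lambda=A\sqcup B$ with $A$ and $B$ non-empty and connected. An edge joining $A$ to $B$ is called a \emph{cut edge}. In cases (a), (b) and (c) we find a site lying on exactly one cut edge. For a tree this is immediate, since there is only one cut edge.

\subsection*{Rectangles.}
We may assume $m,n\geq2$. If both sets met all four sides, there would be a path in $A$ from the left side to the right side and a path in $B$ from the bottom to the top. The graph is drawn in the rectangle without crossings, so these paths would have a common site. Hence one of the sets, say $A$, misses a side.

The exchange of coordinates and the point reflection preserve the class of graphs in (a). We may therefore assume that $A$ misses the side $x_1=m$. Choose $x\in A$ with $x_1$ maximal, and with $x_2$ minimal among such sites. Then $y=x+e_1$ belongs to $B$. Its only possible neighbours with first coordinate at most $x_1$ are $x$ and $x-e_2$, and $x-e_2\notin A$. So $x$ is the only neighbour of $y$ in $A$.

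\subsection*{Subgraphs of the honeycomb lattice.}
Suppose that no site lies on exactly one cut edge. The cut edges then contain a cycle $\cC$. Its sites alternate between $A$ and $B$, and there are at least three of each kind. Since $A$ and $B$ are connected, the third edge at each site of $\cC$ is present, and it is the only edge joining this site to its own set.

A simple path in $A$ between two sites of $\cC$ can therefore meet $\cC$ only at its ends. Consequently the third edges at the sites of $A\cap\cC$ all lie on the same side of the closed curve $\cC$. The same is true for $B$. These two sides are different. Otherwise, for four consecutive sites $a,b,a',b'$ of $\cC$, a path in $A$ from $a$ to $a'$ and a path in $B$ from $b$ to $b'$ would cross.

Thus exactly half of the third edges point outwards. When $\cC$ is traversed counterclockwise, it turns by $\pi/3$ at a site whose third edge points outwards, and by $-\pi/3$ at the other sites. Its total turning would be $0$ instead of $2\pi$, a contradiction.

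\subsection*{Generic hopping.}
Let $I$ and $J$ be disjoint sets of sites joined by a perfect matching of the graph. Then $\det(t_{xy})_{x\in I,\,y\in J}$ is a non-zero polynomial in the hopping amplitudes, because its non-zero entries are distinct variables. Assume that none of these finitely many determinants vanishes.

The rank of a cut matrix $M$ is then at least the maximal size $\nu\geq1$ of a matching made of cut edges. By K\H{o}nig's theorem, in a bipartite graph the maximal size of a matching equals the minimal size of a set of vertices meeting all edges. So there are $\nu$ sites meeting all cut edges. Let $x$ be one of them, say $x\in A$. After deleting the row $x$, all non-zero entries of $M$ lie in $\nu-1$ rows or columns, and the rank is at most $\nu-1$. The row $x$ is thus not a combination of the other rows, which means that $\delta_x\in\Ran M$. \qed

\begin{remark}
On a box of $\Z^d$ with nearest neighbour hopping, in any dimension, Theorem \ref{frozen} holds without (C) for every non-constant $u$ that is constant on one face. Take for $B$ the piece containing this face and for $A$ its complement. A site $x\in A$ closest to the face satisfies \eqref{range}, and Section \ref{secfrozen} applies. Under (ii), the potential is therefore determined by the density together with its values on one face.
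\end{remark}

\section{Proof of Corollary \ref{gc}}

The function $F$ is finite and convex on $[0,2]^\Lambda$, so it has a subgradient at every interior point $\rho$. Fix a minimizer $\Gamma$ for $F(\rho)$. The lowest eigenvalue of $H(v)$ on the Fock space is $\min_{\rho'}\big(F(\rho')+v\cdot\rho'\big)$. Hence the following three properties are equivalent: $-v$ is a subgradient at $\rho$; the density $\rho$ is a ground state density of $H(v)$; the state $\Gamma$ is a ground state of $H(v)$. This gives existence.

Let $v$ and $v'$ be two such potentials, and suppose that $u=v'-v$ is not constant. As in \eqref{common}, the range of $\Gamma$ lies in the space of ground states of $H(v)$ with $\hat u\Psi=c\Psi$, for some $c$. This space is a direct sum over $N$ of spaces $\cG$ as in Theorem \ref{frozen}, and the site $x$ is the same for all $N$. It remains to show that the two values $n_x=0$ and $n_x=2$ cannot both occur, for then $\rho(x)\in\{0,2\}$, contrary to the assumption.

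Let $\Psi_0$ and $\Psi_2$ be normalized ground states, of energy $E$, with $n_x\Psi_0=0$ and $n_x\Psi_2=2\Psi_2$. The unit vectors
\[
\Phi=c^*_{x\up}c^*_{x\dn}\Psi_0\qquad\text{and}\qquad c_{x\dn}c_{x\up}\Psi_2
\]
have mean energies $E+(2v_x+U_x)$ and $E-(2v_x+U_x)$. So $2v_x+U_x=0$, and $\Phi$ is a ground state too.

Put $f=t\delta_x$, which is non-zero and vanishes at $x$. The components of $H(v)\Psi_0$ and $H(v)\Phi$ with $n_x=1$ must vanish. They are
\[
\sum_\sigma c^*_{x\sigma}c_\sigma(f)\Psi_0\qquad\text{and}\qquad\sum_\sigma c^*_\sigma(f)c_{x\sigma}\Phi .
\]
In each sum the two terms have opposite spins at $x$, so they vanish separately. This gives $c_\sigma(f)\Psi_0=c^*_\sigma(f)\Psi_0=0$, which contradicts $\{c_\sigma(f),c^*_\sigma(f)\}=|f|^2>0$.

Hence $u$ is constant. If this constant is not zero, the relation $\hat u\Psi=c\Psi$ fixes the particle number on $\Ran\Gamma$, and $\sum_x\rho(x)$ is an integer. Finally, a convex function with a unique subgradient at each point of an open set is $C^1$ there. \qed

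\section{Proof of Theorem \ref{irr}}

We argue by induction on $L$. A \emph{charge configuration} is an element $\bn\in\{0,1,2\}^\Lambda$ with sum $N$, and $s(\bn)$ is the number of its entries equal to $1$. Let $m_S(s)$ be the multiplicity of spin $S$ in $(\C^2)^{\otimes s}$. It vanishes for $s<2S$, and $m_S(2S)=1$. The joint eigenspace of the $n_x$ in $\cH_{N,S}$ associated with $\bn$ has dimension $m_S(s(\bn))$. If $\cH_{N,S}\neq\{0\}$, there is a configuration with $s(\bn)=2S$.

The homogeneous part of highest degree of $P=P_{N,S}$ is
\begin{equation}\label{top}
P^{\tp}=\det(\lambda-\hat v)\big|_{\cH_{N,S}}=\prod_\bn(\lambda-\bn\cdot v)^{m_S(s(\bn))}.
\end{equation}
If $P=Q\widetilde Q$, we can therefore normalize the factors so that
\[
Q^{\tp}=\prod_\bn(\lambda-\bn\cdot v)^{q(\bn)},\qquad
\widetilde Q^{\tp}=\prod_\bn(\lambda-\bn\cdot v)^{\widetilde q(\bn)},
\]
with non-negative integers satisfying $q(\bn)+\widetilde q(\bn)=m_S(s(\bn))$. We have to show that $q$ or $\widetilde q$ vanishes identically.

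\subsection*{Step 1. Two sites.}
For $N=0$, for $N=4$ and for the triplet, $P$ has degree one. For $N=1$ and $N=3$ we have $P=ab-|t_{12}|^2$, where $a$ and $b$ are affine functions with independent linear parts. This is irreducible.

For the singlet with $N=2$, put $a=\lambda-2v_1-U_1$ and $b=\lambda-2v_2-U_2$. Then
\[
2P=ab\,(a+b+\kappa_{12})-4|t_{12}|^2(a+b).
\]
If this cubic were reducible, it would have a factor $a-\alpha$, $b-\alpha$ or $a+b-\alpha$, with $\alpha\in\C$. On $a=\alpha$, the coefficient of $b^2$ forces $\alpha=0$, and $-4|t_{12}|^2b\not\equiv0$ remains. The case $b=\alpha$ is the same. On $a+b=\alpha$ we need both $\alpha=-\kappa_{12}$ and $\alpha=0$, which \eqref{kappa} excludes.

\subsection*{Step 2. One sector at half filling.}
The induction will leave one possible factor, which we exclude first. Let $\Omega$ be the state with one spin-up electron on every site. Its energy is
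\[
E_\Omega(v)=\sum_xv_x+\sum_{\{x,y\}}w_{xy}.
\]

\begin{lemma}\label{magnon}
The polynomial $\lambda-E_\Omega(v)$ does not divide $P_{L,\,L/2-1}$.
\end{lemma}

\begin{proof}
The map $X\mapsto\sum_{x,y}X_{xy}c^*_{x\dn}c_{y\up}\Omega$ identifies $\cH_{L,\,L/2-1}$ with the traceless $L\times L$ matrices, equipped with the Hilbert--Schmidt norm. The operator $H(v)-E_\Omega(v)$ becomes
\[
X\longmapsto[h,X]+K\circ X,
\]
where $h=t+\operatorname{diag}(v)$, the symbol $\circ$ is the entrywise product, $K_{xx}=0$, and
\[
K_{xy}=U_x-w_{xy}+\sum_{z\neq x,y}(w_{xz}-w_{yz})\qquad(x\neq y).
\]
Note that $K_{xy}+K_{yx}=\kappa_{xy}$. Take $v=\tau p$, where $p\in\R^\Lambda$ has distinct entries. We show that for large $\tau$ every solution of $[h,X]+K\circ X=0$ is a multiple of the identity, which proves the lemma. We write $X^{\od}$ for the off-diagonal part of $X$, and $C$ for constants independent of $\tau$ and $X$.

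Let $Y$ be the orthogonal projection of $X$ onto the matrices commuting with $h$. The gaps between the eigenvalues of $h$ are at least $\tau/C$, so
\[
\|X-Y\|\leq C\tau^{-1}\|[h,X]\|\leq C\tau^{-1}\|X^{\od}\| .
\]
For large $\tau$ this implies $\|X-Y\|\leq C\tau^{-1}\|Y^{\od}\|$. Since $Y$ is orthogonal to $[h,X]$ and $K$ has zero diagonal,
\begin{equation}\label{quad}
0=\langle Y,K\circ X\rangle=\sum_{x\neq y}K_{xy}|Y_{xy}|^2+O(\tau^{-1})\|Y^{\od}\|^2 .
\end{equation}
The off-diagonal entries of the equation $[h,Y]=0$ give
\[
\|Y^{\od}-Z\|\leq C\tau^{-1}\|Y^{\od}\|,\qquad
Z_{xy}=\frac{t_{xy}\,(Y_{xx}-Y_{yy})}{\tau\,(p_x-p_y)},\quad Z_{xx}=0 .
\]
In particular $\|Y^{\od}\|\leq2\|Z\|$ for large $\tau$. The matrix $Z$ is supported on the edges and $|Z_{xy}|=|Z_{yx}|$. So \eqref{quad} becomes
\[
\sum_{\text{edges }\{x,y\}}\kappa_{xy}|Z_{xy}|^2=O(\tau^{-1})\|Z\|^2 .
\]
By \eqref{kappa}, $Z=0$ for large $\tau$. Hence $Y^{\od}=0$ and $X=Y$. Moreover $Y_{xx}=Y_{yy}$ on every edge, and the graph is connected.
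\end{proof}

\subsection*{Step 3. Sending the potential at one site to infinity.}
Let now $L\geq3$, and let $z$ be a site such that $\Lambda'=\Lambda\setminus\{z\}$ is connected. Primes refer to $\Lambda'$, which again satisfies \eqref{kappa}.

Fix $k\in\{0,1,2\}$ and substitute $\lambda=\mu+kv_z$. We regard $P$, $Q$ and $\widetilde Q$ as polynomials in $v_z$ with coefficients in $\C[\mu,v']$, and we call their leading coefficients $P_k$, $Q_k$ and $\widetilde Q_k$. Then $P_k=Q_k\widetilde Q_k$.

Let $d=\dim\cH_{N,S}$, and let $d_k$ be the dimension of the subspace on which $n_z=k$. Expand
\[
P=\det\big(\mu-H(v',0)+v_z(k-n_z)\big)
\]
in a basis that diagonalizes $n_z$. The degree in $v_z$ is $d-d_k$, and $P_k$ is a non-zero multiple of the characteristic polynomial of the compression of $H(v',0)$ to this subspace. The compression is the Hamiltonian on $\Lambda'$ with the potential $v_y+kw_{yz}$, plus the constant $U_z$ if $k=2$. By the addition rule for spins, we obtain
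\begin{equation}\label{branch}
P_0\propto P'_{N,S},\qquad P_1\propto P'_{N-1,\,S-\frac12}\,P'_{N-1,\,S+\frac12},\qquad P_2\propto P'_{N-2,\,S},
\end{equation}
with the variables shifted by these constants. By induction, each polynomial $P'$ here is irreducible or equal to $1$. So $Q_k$ and $\widetilde Q_k$ are, up to constant factors, products of some of them.

After the substitution, $Q^{\tp}$ has degree $e=\sum_{n_z\neq k}q(\bn)$ in $v_z$, where the sum is over the configurations whose entry at $z$ differs from $k$. So $Q$ has degree at least $e$ in $v_z$. Likewise $\widetilde Q$ has degree at least $\widetilde e=\sum_{n_z\neq k}\widetilde q(\bn)$. Since $e+\widetilde e=d-d_k$, both degrees are exact. The part of highest degree of $Q_k$ is then the coefficient of $v_z^e$ in $Q^{\tp}$, that is,
\begin{equation}\label{topk}
Q_k^{\tp}\propto\prod_{\bn:\ n_z=k}(\mu-\bn'\cdot v')^{q(\bn)} .
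\end{equation}
The same formula holds for $\widetilde Q_k$ and $\widetilde q$.

Compare \eqref{topk} with \eqref{top} on $\Lambda'$. On the configurations with $n_z=k$, the function $q$ is a sum of some of the functions $m_{S'}(s(\bn'))$. It is therefore invariant under all permutations of the sites that fix $z$.

Two leaves of a spanning tree give two admissible choices of $z$. For $L\geq3$, the stabilizers of two distinct points generate the symmetric group. We conclude that $q$ and $\widetilde q$ are invariant under all permutations of $\Lambda$.

\subsection*{Step 4. One of the factors is constant.}
If $2S=L$, then $P$ has degree one. So let $2S<L$. A configuration with $s(\bn)<L$ has an empty site if $N\leq L$, and a doubly occupied site if $N>L$. Put $k=0$ in the first case and $k=2$ in the second. Every configuration with $s(\bn)<L$ is then a permutation of one with $n_z=k$.

Choose $\bn$ with $s(\bn)=2S$ and $n_z=k$. As $m_S(2S)=1$, we may assume that $q(\bn)=1$. By \eqref{topk}, $Q_k$ is not constant. By \eqref{branch}, $P_k$ is irreducible, so $\widetilde Q_k$ is constant. Hence $\widetilde q$ vanishes on all configurations with $n_z=k$, and by symmetry on all configurations with $s(\bn)<L$.

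Suppose that $\widetilde Q$ is not constant. Then $N=L$ and $\widetilde Q^{\tp}=(\lambda-\sum_xv_x)^r$ with $r\geq1$. By \eqref{topk}, $\widetilde Q_1^{\tp}$ is proportional to $(\mu-\sum_{y\neq z}v_y)^r$. A non-constant polynomial $P'_{L-1,S'}$ contains in its part of highest degree the configurations with $s(\bn')=2S'$. It can therefore divide $\widetilde Q_1$ only if $2S'=L-1$.

In view of \eqref{branch} and $2S<L$, this forces $S=L/2-1$ and $\widetilde Q_1\propto P'_{L-1,\,(L-1)/2}$. With the shift of the potential included, the last polynomial is
\[
\mu-\sum_{y\neq z}v_y-\sum_{\{x,y\}\subset\Lambda}w_{xy}.
\]
Thus $r=1$ and $\widetilde Q=\lambda-E_\Omega(v)$. This contradicts Lemma \ref{magnon}. \qed

\section{Proof of Corollary \ref{gen}}

Fix $N$. By \eqref{top}, the non-constant polynomials $P_{N,S}$ are different for different $S$. They are monic in $\lambda$ and irreducible, so their product has no repeated factor. Its discriminant in $\lambda$ is a non-zero polynomial in $v$. Outside the zero set of this polynomial, (a) holds.

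Next let $\phi\in\cH_{N,S}$ be a fixed non-zero vector, let $d=\dim\cH_{N,S}$, and put
\[
R_\phi(\lambda,v)=\big\langle\phi,\ \adj\big((\lambda-H(v))|_{\cH_{N,S}}\big)\,\phi\big\rangle .
\]
This polynomial has degree $d-1$ in $\lambda$, with leading coefficient $\|\phi\|^2$. It is therefore coprime to the irreducible polynomial $P_{N,S}$, and their resultant in $\lambda$ is a non-zero polynomial in $v$. For real $v$ and a simple eigenvalue $\lambda$ with normalized eigenvector $\Psi\in\cH_{N,S}$, we have
\[
R_\phi(\lambda,v)=\partial_\lambda P_{N,S}(\lambda,v)\,|\langle\phi,\Psi\rangle|^2 .
\]
Outside the zero sets of the discriminant and of the resultant, no eigenvector in $\cH_{N,S}$ is orthogonal to $\phi$.

Let $D$ be a basis vector with $S^z=S_0$ and with $s\geq2S$ singly occupied sites, where $|S_0|\leq S$. Its component of total spin $S$ is not zero. Indeed, the permutations of its $s$ spins commute with the total spin and act transitively, up to signs, on the basis vectors with the same charges and the same $S^z$. The span of these vectors contains spin $S$.

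It follows that the projection $\phi$ of $(S^+)^{S-S_0}D$ onto $\cH_{N,S}$ is not zero. By (a), an eigenvector as in (b) is a multiple of $(S^-)^{S-S_0}\Psi$ for an eigenvector $\Psi\in\cH_{N,S}$. Its coefficient on $D$ is a non-zero multiple of $\langle\phi,\Psi\rangle$. There are finitely many choices of $N$, $S$ and $D$, so (b) holds outside the zero set of a non-zero polynomial.

We finally deduce (c). Let $S$ be the spin of the ground multiplet. We first check that $2S<L$. Otherwise $N=L$ and the ground state energy is $E_\Omega(v)$. This is the mean energy of every basis vector with all sites singly occupied, so all these vectors would be eigenvectors. One that has opposite spins at the two ends of an edge is not.

Suppose now that $v'$ gives the same ground state density, and put $u=v'-v$. As in \eqref{common}, some ground state satisfies $\hat u\Psi=c\Psi$. Since $\hat u$ commutes with the spin, this holds on the whole multiplet. By (b),
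\[
\bn\cdot u=c\qquad\text{for every charge configuration with } s(\bn)\geq2S .
\]
This set of configurations is invariant under permutations of the sites, and it contains a non-constant element. For $N\neq L$ every configuration is non-constant, and for $N=L$ we can take $(2,0,1,\dots,1)$ because $2S\leq L-2$. Given two sites $x\neq y$, we can thus choose $\bn$ in the set with different entries at $x$ and $y$. Exchanging these entries gives $u_x=u_y$. This proves (i). The implication from (i) to (ii) in Theorem \ref{hk} did not use (U) or (C), so (ii) holds as well. \qed

\begin{thebibliography}{99}

\bibitem{CC}
K.~Capelle and V.~L. Campo, \emph{Density functionals and model Hamiltonians: pillars of many-particle physics}, Phys. Rep., 528 (2013), pp.~91--159.

\bibitem{CCR}
J.~T. Chayes, L.~Chayes, and M.~B. Ruskai, \emph{Density functional approach to quantum lattice systems}, J. Stat. Phys., 38 (1985), pp.~497--518.

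\bibitem{CDF}
J.~P. Coe, I.~D'Amico, and V.~V. Fran\c{c}a, \emph{Uniqueness of density-to-potential mapping for fermionic lattice systems}, EPL, 110 (2015), 63001.

\bibitem{FLM}
J.~Fillman, W.~Liu, and R.~Matos, \emph{Algebraic properties of the Fermi variety for periodic graph operators}, arXiv:2305.06471.

\bibitem{Fri}
G.~Friesecke, \emph{On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules}, Proc. R. Soc. Lond. A, 459 (2003), pp.~47--52.

\bibitem{HK}
P.~Hohenberg and W.~Kohn, \emph{Inhomogeneous electron gas}, Phys. Rev., 136 (1964), pp.~B864--B871.

\bibitem{Lieb83}
E.~H. Lieb, \emph{Density functionals for Coulomb systems}, Int. J. Quantum Chem., 24 (1983), pp.~243--277.

\bibitem{Lieb89}
E.~H. Lieb, \emph{Two theorems on the Hubbard model}, Phys. Rev. Lett., 62 (1989), pp.~1201--1204.

\bibitem{LG}
O.~Lindblad and E.~Guerrero, \emph{Simple eigenvalues and non-vanishing eigenvectors of the Anderson model}, arXiv:2512.00278.

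\bibitem{MDP}
M.~A.~L. Marques, I.~D'Amico, and S.~Pittalis, \emph{AI-assisted formal proofs for static and time-dependent density functional theory on lattices}, arXiv:2611.32370.

\bibitem{PvL}
M.~Penz and R.~van Leeuwen, \emph{Density-functional theory on graphs}, J. Chem. Phys., 155 (2021), 244111.

\bibitem{PPLB}
J.~P. Perdew, R.~G. Parr, M.~Levy, and J.~L. Balduz, \emph{Density-functional theory for fractional particle number: derivative discontinuities of the energy}, Phys. Rev. Lett., 49 (1982), pp.~1691--1694.

\bibitem{SGN}
K.~Sch\"onhammer, O.~Gunnarsson, and R.~M. Noack, \emph{Density-functional theory on a lattice: comparison with exact numerical results for a model with strongly correlated electrons}, Phys. Rev. B, 52 (1995), pp.~2504--2510.

\bibitem{Xu}
L.~Xu, J.~Mao, X.~Gao, and Z.~Liu, \emph{Extensibility of Hohenberg--Kohn theorem to general quantum systems}, arXiv:2201.09177.

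\end{thebibliography}

\end{document}
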